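\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{A Harnack inequality\\ for the southwest measure\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof, with no estimate on partitions, of Benoist's theorem on the extremal positive harmonic functions for the southwest measure on $H_3(\Z)$.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}

In this note we give a new proof of the main theorem of Benoist's paper \cite{BenoistI}: for the {\it southwest measure} on the discrete Heisenberg group, every extremal positive harmonic function comes from a character or from a partition function (Theorem \ref{thmain}).

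The original proof rests on a ratio limit theorem for partitions in a rectangle. Ours rests on an inequality which is proved by a two-line induction (Lemma \ref{lemslide}), and it quotes no outside result.

\subsection{The southwest measure}
\begin{quotation}
We begin by fixing the notation, which is that of \cite{BenoistI}.
\end{quotation}

\subsubsection{The group}
Let $G=H_3(\Z)$ be $\Z^3$ with the group law
$$
(x_0,y_0,z_0)\,(x,y,z)=(x_0+x,\;y_0+y,\;z_0+z+x_0y).
$$
Put $e=(0,0,0)$, $a=(1,0,0)$, $b=(0,1,0)$ and $c=(0,0,1)$. The element $c$ generates the center of $G$, and
\begin{equation}
\label{eqncom}
c\,b^{-1}a^{-1}=a^{-1}b^{-1}.
\end{equation}

\subsubsection{Harmonic functions}
The southwest measure is $\mu_0=\delta_{a^{-1}}+\delta_{b^{-1}}$. A function $h$ on $G$ is $\mu_0$-harmonic, or {\it harmonic} for short, when
\begin{equation}
\label{eqnhar}
h(g)=h(a^{-1}g)+h(b^{-1}g)\quad\mbox{for all $g$ in $G$.}
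\end{equation}
In coordinates this reads
\begin{equation}
\label{eqnharxyz}
h(x,y,z)=h(x-1,y,z-y)+h(x,y-1,z).
\end{equation}
{\it Positive} means non-negative and not identically zero. A positive harmonic function $h$ is {\it extremal} when every positive harmonic function $h'\leq h$ is a multiple of $h$.\footnote{Writing $h=h'+(h-h')$, one sees that this holds exactly when $h$ is not a sum of two non-proportional positive harmonic functions.}

\subsubsection{Symmetries}
The right translations $\rho_{g_0}:g\mapsto gg_0$ preserve Equation \eqref{eqnhar}. So does the involutive automorphism $\sigma(x,y,z)=(y,x,xy-z)$, which swaps $a$ and $b$ and sends $c$ to $c^{-1}$. Thus, if $h$ is harmonic, or extremal, so are $h\circ\sigma$ and the {\it translates} $h\circ\rho_{g_0}$.

\subsection{Examples of positive harmonic functions}
\begin{quotation}
Two kinds of functions appear in the classification.
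\end{quotation}

\subsubsection{Characters}
The positive characters of $G$ which are harmonic are
\begin{equation}
\label{eqncha}
\chi(x,y,z)=r^xs^y,\quad\mbox{where $r,s>0$ and $1/r+1/s=1$.}
\end{equation}
For a generating measure on an abelian group, Choquet and Deny \cite{ChoquetDeny} showed that the extremal positive harmonic functions are multiples of characters. Margulis \cite{Margulis} extended this to finitely generated nilpotent groups, for measures whose support generates the group as a semigroup. The measure $\mu_0$ does not meet this condition.

\subsubsection{Partition functions}
For $y,z\geq 0$, let $p_y(z)$ count the partitions of $z$ into at most $y$ parts, with $p_y(0)=1$. Set $p_y(z)=0$ if $y<0$ or $z<0$. Then
\begin{equation}
\label{eqnpar}
p_y(z)=p_y(z-y)+p_{y-1}(z)\quad\mbox{for all $y,z$ in $\Z$.}
\end{equation}
This is trivial for $y\leq 0$. For $y\geq 1$, the last term counts the partitions with fewer than $y$ parts, and the others are counted by subtracting $1$ from each part. Consequently the functions
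$$
h_0(x,y,z):=p_y(z)\quad\mbox{and}\quad h_1(x,y,z):=h_0\circ\sigma(x,y,z)=p_x(xy-z)
$$
are positive and harmonic.

\subsection{The classification}
\begin{quotation}
We state the theorem, outline the proof, and compare it with earlier work.
\end{quotation}

\subsubsection{Statement and strategy}
\begin{Thm}[Benoist]
\label{thmain}
Every extremal positive $\mu_0$-harmonic function on $G=H_3(\Z)$ is a scalar multiple of one of the following:\\
- a character $\chi$ as in \eqref{eqncha},\\
- a translate $h_0\circ\rho_{g_0}$, with $g_0$ in $G$,\\
- a translate $h_1\circ\rho_{g_0}$, with $g_0$ in $G$.
\end{Thm}

Equation \eqref{eqnhar} shows that $h$ dominates two of its {\it left} translates. To use extremality one needs $h$ to dominate some of its {\it right} translates, since those are harmonic. Now $\gamma g$ and $g\gamma$ differ by a central element, so the distinction disappears for a bound which is uniform along the center.

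In Chapter \ref{secharnack} we prove such a bound. If $h$ tends to zero along all the orbits of $a^{-1}$ and of $b^{-1}$, then
$$
h(x-1,y-1,z')\leq h(x,y,z),\quad\mbox{\it with no relation between $z$ and $z'$.}
$$
In Chapter \ref{secextremal} we deduce Theorem \ref{thmain}. We also check there that all the listed functions are extremal (Proposition \ref{proconverse}).

\subsubsection{Earlier proofs}
In \cite{BenoistI}, the hard case is that of functions tending to zero along these orbits. It is handled by showing that $p(x,y,z-1)/p(x,y,z)\to 1$ when $z$ and $xy-z$ tend to infinity, where $p(x,y,z)$ counts the partitions of $z$ in an $x\times y$ rectangle. This uses the Cayley--Sylvester unimodality theorem, lower bounds for $p$, and upper bounds for partitions with few corners. A separate argument then controls the region where $z$ or $xy-z$ stays bounded. Lemma \ref{lemslide} makes all these steps unnecessary.

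The sequel \cite{BenoistII} classifies the extremal functions for all finitely supported measures on $G$. We reprove neither this extension nor the ratio limit theorem.

A closely related problem is to describe the extremal harmonic functions on a space-time cone over $G$. Vershik and Malyutin announced a solution in \cite{VM1}; see also \cite{VM2}. Handelman gave one in \cite{Handelman}, using Szekeres' asymptotic formula for restricted partitions.

\subsubsection{What is borrowed}
The division into cases is Benoist's, and so is the idea of exchanging $ab$ and $ba$ in order to move along the center. Section \ref{secnodecay} is his argument of \cite[\S 3.1]{BenoistI}, rewritten as an induction. In Section \ref{secdecay} we first prove $h(gc)=t\,h(g)$ and then $t=1$. This is the order of the proof of Margulis' theorem sketched in \cite[\S 3.4]{BenoistI} and, as far as we recall, of the proof in \cite{BenoistII}. The final step is the classical argument for abelian groups.

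The contribution of this note is the inequality of Chapter \ref{secharnack}, of which we know no earlier occurrence, and its use to obtain both the existence of $t$ and its value at once.

\section{The Harnack inequality}
\label{secharnack}

Throughout this chapter, $h$ is a non-negative harmonic function on $G$. We say that $h$ {\it decays along $a$} if $\lim_{n\to\infty}h(a^{-n}g)=0$ for every $g$ in $G$. Decay along $b$ is defined in the same way; it amounts to the decay of $h\circ\sigma$ along $a$.

\subsection{Decay along one generator}
\begin{quotation}
Decay allows us to insert a central element in the obvious inequality $h(a^{-1}g)\leq h(g)$.
\end{quotation}

\begin{Lem}
\label{lemslide}
If $h$ decays along $a$, then $h(c^na^{-1}g)\leq h(g)$ for all $n\geq 0$ and all $g$ in $G$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemslide}]
Applying \eqref{eqnhar} at the points $g,a^{-1}g,\ldots,a^{-(N-1)}g$ gives
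$h(g)=h(a^{-N}g)+\sum_{j=0}^{N-1}h(b^{-1}a^{-j}g)$. Since $h$ decays along $a$, we get
\begin{equation}
\label{eqnseries}
h(g)=\sum_{j\geq 0}h(b^{-1}a^{-j}g)\quad\mbox{for all $g$ in $G$.}
\end{equation}
We argue by induction on $n$. The case $n=0$ follows from \eqref{eqnhar}. Suppose that the inequality holds for $n$ at every point of $G$. Using in turn \eqref{eqnseries}, \eqref{eqncom}, the induction hypothesis, and \eqref{eqnseries} again, we find
\begin{align*}
h(c^{n+1}a^{-1}g)
&=\sum_{j\geq 0}h(c^{n+1}b^{-1}a^{-1}\,a^{-j}g)
=\sum_{j\geq 0}h(c^{n}a^{-1}\,b^{-1}a^{-j}g)\\
&\leq\sum_{j\geq 0}h(b^{-1}a^{-j}g)=h(g).\qedhere
\end{align*}
\end{proof}

\subsection{Decay along both generators}
\begin{quotation}
The generator $a$ provides the positive powers of $c$, and the generator $b$ provides the negative ones.
\end{quotation}

\begin{Cor}
\label{corharnack}
If $h$ decays along $a$ and along $b$, then
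\begin{equation}
\label{eqnharnack}
h(x-1,y-1,z')\leq h(x,y,z)\quad\mbox{for all $x,y,z,z'$ in $\Z$.}
\end{equation}
In particular, setting $d_k:=(-1,-1,k)$, one has $h\circ\rho_{d_k}\leq h$ for all $k$ in $\Z$.
\end{Cor}

\begin{proof}[Proof of Corollary \ref{corharnack}]
Lemma \ref{lemslide} applied to $h\circ\sigma$ gives $h(c^{-m}b^{-1}g)\leq h(g)$ for all $m\geq0$ and all $g$. Hence, for $m,n\geq 0$ and $g=(x,y,z)$,
$$
h(c^{n-m}a^{-1}b^{-1}g)\leq h(c^{-m}b^{-1}g)\leq h(g).
$$
As $n-m$ is an arbitrary integer, the point on the left is an arbitrary point of the form $(x-1,y-1,z')$. The point $gd_k$ is of this form.
\end{proof}

\begin{Rem}
Both assumptions are needed. The function $h_0$ decays along $b$, but it violates \eqref{eqnharnack} because $p_2$ is unbounded.
\end{Rem}

\section{Extremal harmonic functions}
\label{secextremal}

We prove Theorem \ref{thmain} in Sections \ref{secnodecay} and \ref{secdecay}, and its converse in Section \ref{secconverse}.

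\subsection{When the function does not decay}
\label{secnodecay}
\begin{quotation}
This case produces the partition functions.
\end{quotation}

\begin{Lem}
\label{lemnodecay}
Let $h$ be a positive harmonic function on $G$.\\
$a)$ The limit $\lambda:=\lim_{n\to\infty}h(a^{-n})$ exists, and $h\geq\lambda h_0$.\\
$b)$ If $h$ is extremal and does not decay along $a$ (resp.\ along $b$), then $h$ is a multiple of a translate of $h_0$ (resp.\ of $h_1$).
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemnodecay}]
$a)$ By \eqref{eqnhar}, the map $n\mapsto h(a^{-n})$ is non-increasing on $\Z$. So $\lambda$ exists, and $h(x,0,0)\geq\lambda$ for all $x$. The inequality $h(x,y,z)\geq\lambda p_y(z)$ therefore holds whenever $y\leq0$ or $z<0$, since there $p_y(z)$ vanishes except for $p_0(0)=1$. For $y\geq1$ and $z\geq0$ it follows by induction on $y+z$, for all $x$ at once, from \eqref{eqnharxyz} and \eqref{eqnpar}:
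$$
h(x,y,z)\geq\lambda p_y(z-y)+\lambda p_{y-1}(z)=\lambda p_y(z).
$$

$b)$ If $h$ does not decay along $a$, then after replacing $h$ by a translate we have $\lambda>0$. By $a)$ and extremality, $h$ is a multiple of $h_0$. If $h$ does not decay along $b$, apply this to $h\circ\sigma$ and note that $h_0\circ\rho_{g_0}\circ\sigma=h_1\circ\rho_{\sigma(g_0)}$.
\end{proof}

\subsection{When the function decays}
\label{secdecay}
\begin{quotation}
This case produces the characters, by way of the Harnack inequality.
\end{quotation}

\begin{Lem}
\label{lemdecay}
An extremal positive harmonic function $h$ which decays along $a$ and along $b$ is a multiple of a character \eqref{eqncha}.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemdecay}]
The translates $h\circ\rho_{d_k}$ are positive and harmonic, and they are dominated by $h$ by Corollary \ref{corharnack}. By extremality, there are constants $0<\lambda_k\leq 1$ such that
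$$
h(gd_k)=\lambda_k\,h(g)\quad\mbox{for all $g$ in $G$ and $k$ in $\Z$.}
$$
Since $d_k=c^kd_0$, this gives $\lambda_k\,h(g)=\lambda_0\,h(gc^k)$. Taking $k=1$, we get $h(gc)=t\,h(g)$ with $t=\lambda_1/\lambda_0>0$. It follows that $\lambda_0t^k=\lambda_k\leq1$ for every $k$ in $\Z$, which forces $t=1$.

Thus $h$ does not depend on $z$, and \eqref{eqnhar} becomes
\begin{equation}
\label{eqnabel}
h=h\circ\rho_{a^{-1}}+h\circ\rho_{b^{-1}}.
\end{equation}
By extremality again, the two terms on the right are $h/r$ and $h/s$, with $r,s>0$ and $1/r+1/s=1$. Hence $h(x,y,z)=h(e)\,r^xs^y$.
\end{proof}

Lemmas \ref{lemnodecay}.$b$ and \ref{lemdecay} cover all cases, so Theorem \ref{thmain} is proved.

\subsection{The converse}
\label{secconverse}
\begin{quotation}
It is also shown in \cite{BenoistI} that every function in the list is extremal. We recover this from the same two inequalities.
\end{quotation}

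Here, and only here, we use the Krein--Milman theorem: a compact convex subset of a locally convex Hausdorff space is the closed convex hull of its extreme points.

\begin{Prop}
\label{proconverse}
The characters \eqref{eqncha} and the translates of $h_0$ and of $h_1$ are extremal.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{proconverse}]
Suppose that $h_0=h'+h''$ with $h'$, $h''$ positive and harmonic. Lemma \ref{lemnodecay}.$a$ gives $h'\geq\lambda'h_0$ and $h''\geq\lambda''h_0$, where $\lambda'+\lambda''=\lim_n h_0(a^{-n})=1$. Both inequalities must then be equalities. So $h_0$ is extremal, and by symmetry so are the translates of $h_0$ and $h_1$.

Now let $\chi$ be as in \eqref{eqncha}, and let $K$ be the set of harmonic functions $h$ with $0\leq h\leq\chi$. It is convex, compact for pointwise convergence, and stable under the maps $T_\gamma h:=\chi(\gamma)^{-1}\,h\circ\rho_\gamma$ for $\gamma$ in $G$. By the Krein--Milman theorem, it suffices to show that each extreme point $h$ of $K$ is a multiple of $\chi$.

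Since $r,s>1$, the functions $h$ and $\chi-h$ decay along $a$ and $b$. Put $\varepsilon:=\chi(d_k)=1/(rs)<1$. Corollary \ref{corharnack}, applied to these two functions, gives
$$
0\leq h-\varepsilon\,T_{d_k}h\leq(1-\varepsilon)\chi .
$$
Thus $h$ belongs to $\varepsilon\,T_{d_k}h+(1-\varepsilon)K$. As $h$ is an extreme point, $T_{d_k}h=h$. Comparing $k=0$ and $k=1$, we see that $h$ does not depend on $z$. Then \eqref{eqnabel} holds, that is, $h=\frac1r\,T_{a^{-1}}h+\frac1s\,T_{b^{-1}}h$. This is again a convex combination in $K$, so $T_{a^{-1}}h=T_{b^{-1}}h=h$, and $h=h(e)\,\chi$.
\end{proof}

{\small
\begin{thebibliography}{9}

\bibitem{BenoistI}
Y.~Benoist, Positive harmonic functions on the Heisenberg group I, in {\it Proceedings of the 8th European Congress of Mathematics}, EMS Press (2023), doi:10.4171/8ECM/17; arXiv:1907.05041.

\bibitem{BenoistII}
Y.~Benoist, Positive harmonic functions on the Heisenberg group II, {\it J. \'Ec. polytech. Math.} 8 (2021), 973--1003.

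\bibitem{ChoquetDeny}
G.~Choquet and J.~Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, {\it C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{Handelman}
D.~Handelman, Boundary of the boundary for random walks on groups, arXiv:2103.16658 (2021).

\bibitem{Margulis}
G.~A.~Margulis, Positive harmonic functions on nilpotent groups, {\it Soviet Math. Dokl.} 7 (1966), 241--244.

\bibitem{VM1}
A.~M.~Vershik and A.~V.~Malyutin, The absolute of finitely generated groups: II. The Laplacian and degenerate parts, arXiv:1807.05129 (2018).

\bibitem{VM2}
A.~M.~Vershik and A.~V.~Malyutin, Asymptotics of the number of geodesics in the discrete Heisenberg group, {\it J. Math. Sci. (N.Y.)} 240 (2019), 525--534.

\end{thebibliography}
}
\end{document}
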